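\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfG}{\mathsf G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Entropy dissipation in zero--range dynamics]
{Entropy dissipation in zero--range dynamics with non--monotone rates and arbitrary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the entropy dissipation and logarithmic Sobolev constants of a zero--range process by those of a single particle, for every jump matrix and every number of particles. The rates may be inhomogeneous and non--monotone. On the complete graph this proves a conjecture of Caputo and Posta. For increasing rates the comparison holds with optimal constants. Among homogeneous rates with increments bounded from below, we characterize those for which entropy dissipation is uniform.
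\end{abstract}

\maketitle

\section{Introduction, Models and Results}

The relative entropy of a system of independent random walks decays at the same exponential rate as that of one walk. For interacting particles, estimates that are uniform in the number of particles usually rest on monotonicity, or on the symmetries of a special graph together with local limit theorems. In this paper we show that for a large class of zero--range interactions the reduction to one particle holds without these ingredients.

Let $P$ be an irreducible stochastic matrix on $V=\{1,\dots,L\}$, $L\ge2$, with invariant law $\pi$. We do not assume reversibility. Each vertex carries a rate function $c_x$ on $\bbN=\{0,1,\dots\}$, with $c_x(0)=0$ and $c_x(n)>0$ for $n\ge1$. Let $\Omega_N$ be the set of $\eta\in\bbN^V$ with $\sum_x\eta_x=N$. We write $\eta\pm x$ for the configuration with one particle added or removed at $x$, and we abbreviate $c_x(\eta_x)$ to $c_x$. The zero--range process on $\Omega_N$ has generator
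\[
\cL f(\eta)=\sum_{x,y}c_x(\eta_x)P(x,y)\,[f(\eta-x+y)-f(\eta)].
\]
With $c_x(n)!=c_x(1)\cdots c_x(n)$, its invariant law is
\[
\nu(\eta)=\frac{\omega(\eta)}{Z_N},\qquad
\omega(\eta)=\prod_x\frac{\pi_x^{\eta_x}}{c_x(\eta_x)!},\qquad
Z_N=\sum_{\eta\in\Omega_N}\omega(\eta).
\]

Set $\cE(f,g)=-\nu[f\cL g]$ and $\ent_\nu(f)=\nu[f\log f]-\nu[f]\log\nu[f]$. The entropy dissipation constant and the logarithmic Sobolev constant are
\[
\gamma(P,N)=\sup_{f}\frac{\ent_\nu(f)}{\cE(f,\log f)},\qquad
s(P,N)=\sup_{f}\frac{\ent_\nu(f)}{\cE(\sqrt f,\sqrt f)},
\]
where $f>0$ is non--constant. Thus $1/\gamma(P,N)$ is the best exponential rate of decay of relative entropy, see \cite{BT}. The one--particle constants $\gamma_P$ and $s_P$ are defined in the same way from $\pi$ and $\cE_P(\phi,\psi)=\pi[\phi\,(I-P)\psi]$. In the mean--field case $P(x,y)=\pi_y$, Jensen's inequality gives $\gamma_P\le1$. For the complete graph, $P(x,y)=1/L$, we write $\gamma(L,N)$ in place of $\gamma(P,N)$.

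The classical assumptions on a rate function $c$ are that, for some $\delta_0>0$, $n_0\ge1$ and $C<\infty$,
\begin{gather}
c(m)-c(n)\ge\delta_0\quad\text{whenever } m\ge n+n_0,\tag{H.1}\\
|c(n+1)-c(n)|\le C\quad\text{for all } n.\tag{H.2}
\end{gather}
For homogeneous rates of this type, the spectral gap was estimated in \cite{LSV,C}, and the logarithmic Sobolev constant of the nearest neighbour dynamics in \cite{DP}. Caputo and Posta \cite{CP} proved that $\sup_{L,N}\gamma(L,N)<\infty$. In the third remark of their introduction they proposed two inhomogeneous extensions.

One of these concerns pointwise increasing rates, and it has been settled. After a perturbative result in \cite{CDP}, Hermon and Salez \cite{HS2} obtained the mean--field bound $2\Delta/\delta^2$ when all increments lie in $[\delta,\Delta]$. Caputo, M\"unch and Salez \cite{CMS} improved it to $1/\delta$. Both proofs use attractiveness. The other conjecture concerns the rates $c_x=\lambda_xc$, where $\lambda_x\in[a_1,a_2]\subset(0,\infty)$ and $c$ satisfies only (H.1) and (H.2). To our knowledge it has remained open.

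Beyond the complete graph, Hermon and Salez \cite{HS1} compared the spectral gap with that of $P$. Jankowski \cite{J} extended \cite{DP} to inhomogeneous rates on cubes of $\bbZ^d$, under an additional local limit assumption.

\smallskip

Our hypothesis is that there are $\delta>0$, $B\ge1$ and functions $b_x:\bbN\to[1,B]$ such that the modified rates $\tilde c_x(0)=0$, $\tilde c_x(n)=c_x(n)b_x(n)/b_x(n-1)$ satisfy
\begin{equation}\tag{H}
\tilde c_x(n+1)-\tilde c_x(n)\ge\delta,\qquad x\in V,\ n\ge0.
\end{equation}
In other words, each one--vertex weight is a bounded perturbation of a weight with uniformly increasing rates. The case $B=1$ is that of \cite{CMS}.

\begin{Th}\label{main}
For every $B\ge1$ there is $C_B<\infty$, depending only on $B$ and with $C_1=1$, such that under \textup{(H)}, for all $L$, $P$ and $N\ge1$,
\begin{equation}\label{upper}
\gamma(P,N)\le\frac{C_B}{\delta}\,\gamma_P,\qquad s(P,N)\le\frac{C_B}{\delta}\,s_P.
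\end{equation}
Conversely, for any rates such that $c_x(n+1)-c_x(n)\le\Delta$ for all $x$ and $n$,
\begin{equation}\label{lower}
\gamma(P,N)\ge\frac{\gamma_P}{\Delta},\qquad s(P,N)\ge\frac{s_P}{\Delta}.
\end{equation}
\end{Th}

The second result shows that (H) cannot be weakened within the class of Lipschitz rates, or within the class of monotone rates. It involves an explicit growth condition: for some $\delta>0$ and $K\ge0$,
\begin{equation}\tag{G}
c(m)-c(n)\ge\delta\,(m-n)-K\sqrt{c(n)},\qquad 0\le n\le m.
\end{equation}

\begin{Th}\label{char}
Condition \textup{(G)} implies \textup{(H)}, with constants depending only on $\delta$ and $K$. If $c_x=c$ for all $x$ and $\inf_n[c(n+1)-c(n)]>-\infty$, then the following are equivalent for the complete graph dynamics:
\begin{enumerate}
\item[(i)] $\sup_{L\ge2}\sup_{N\ge1}\gamma(L,N)<\infty$;
\item[(ii)] for $L=2$, the spectral gap is bounded away from zero uniformly in $N$;
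\item[(iii)] $c$ satisfies \textup{(G)} for some $\delta,K$;
\item[(iv)] $c$ satisfies \textup{(H)} for some $\delta,B$.
\end{enumerate}
\end{Th}

Here are some comments on the statements and on their proofs.

\smallskip\noindent
1. Assume (H.1), (H.2), and $c(n)\ge c_*>0$ for $n\ge1$. Then (G) holds with
\[
\delta=(\delta_0\wedge c_*)/(2n_0),\qquad K=(C+\delta)n_0/\sqrt{c_*}.
\]
Indeed, if $m-n\ge n_0$ then $c(m)-c(n)\ge\delta_0\lfloor(m-n)/n_0\rfloor$. If $0<m-n<n_0$, use $c(m)\ge c_*$ when $n=0$ and $c(m)-c(n)\ge-Cn_0$ when $n\ge1$. Multiplying a rate function by $\lambda_x\ge a_1$ preserves (H), with $\delta$ multiplied by $a_1$. Hence the two theorems prove the conjecture of \cite{CP} for the rates $\lambda_xc$. No upper bound on $\lambda_x$ is needed, and $c$ itself may vary with $x$. The case $N=1$ shows that the constant has to depend on $c_*$.

\smallskip\noindent
2. If all increments lie in $[\delta,\Delta]$, then for every $P$ and $N$
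\[
\frac1\Delta\le\frac{\gamma(P,N)}{\gamma_P}\le\frac1\delta,\qquad
\frac1\Delta\le\frac{s(P,N)}{s_P}\le\frac1\delta .
\]
All four bounds are equalities for $c_x(n)=\delta n$. This is the entropic counterpart of the spectral gap comparison in \cite{HS1}. For the nearest neighbour walk on a cube of side $\ell$ in $\bbZ^d$, with $d$ fixed, one has $s_P=O(\ell^2)$. So \eqref{upper} also contains the logarithmic Sobolev inequalities of \cite{DP,J}, without the additional assumption of \cite{J}.

\smallskip\noindent
3. The Lipschitz rate $c(n)=n+3\sqrt n\sin\sqrt n$ satisfies (G), although it decreases on arbitrarily long intervals. The rate $c(n)=(2+(-1)^n)n$ violates (H.1), (H.2) and (G), but it satisfies (H) with $\delta=B=\sqrt3$. On the other hand, (H.1) alone does not even imply a uniform spectral gap, see subsection \ref{counter}. We do not obtain a necessary and sufficient condition when the increments are unbounded below, and we have not optimized $C_B$ for $B>1$.

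\smallskip\noindent
4. That (H.1) and (H.2) imply a condition of the form (H) is Lemma 2.3 of \cite{CP}, where it is used at a single vertex. The difficulty is that perturbing all $L$ vertices costs a priori a factor $B^L$. For homogeneous continuous spins the analogous problem was solved in \cite{LPY,MO}. We treat $B=1$ in section 2, using the idea of \cite{M,CMS,CS} of examining the largest gradient of an optimizer. In section 3 we select a random set of vertices on which the perturbation disappears, and we show that this set carries a fixed fraction of the entropy. Theorem \ref{char} is proved in section 4.

\section{One--particle estimates}

In this section we compare $\ent_\nu(f)$ with the entropy seen by one particle when the others are frozen. For $\zeta\in\Omega_{N-1}$ define $f_\zeta(x)=f(\zeta+x)$, and set
\[
\cF(f)=\frac1{Z_N}\sum_{\zeta\in\Omega_{N-1}}\omega(\zeta)\,\ent_\pi(f_\zeta).
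\]
This functional depends on $P$ only through $\pi$.

\begin{Pro}\label{mono}
If $c_x(n+1)-c_x(n)\ge\delta>0$ for all $x,n$, then $\delta\,\ent_\nu(f)\le\cF(f)$ for every $f\ge0$.
\end{Pro}

\begin{Pro}\label{test}
If $c_x(n+1)-c_x(n)\le\Delta$ for all $x,n$, then $\cF(f)\le\Delta\,\ent_\nu(f)$ for every $f$ of the form $f(\eta)=\prod_x\phi(x)^{\eta_x}$, $\phi>0$.
\end{Pro}

\subsection{Removing a particle}
The definition of $\omega$ gives
\begin{equation}\label{palm}
\omega(\zeta+x)\,c_x(\zeta_x+1)=\omega(\zeta)\,\pi_x .
\end{equation}
As observed in \cite{HS1}, the substitution $\eta=\zeta+x$ then yields
\begin{equation}\label{dir}
\cE(f,g)=\frac1{Z_N}\sum_{\zeta\in\Omega_{N-1}}\omega(\zeta)\,\cE_P(f_\zeta,g_\zeta).
\end{equation}
Let $\Phi(a,b)=a\log(a/b)-a+b\ge0$. The minimum of $\pi[\Phi(\phi,b)]$ over $b>0$ is $\ent_\pi(\phi)$, attained at $b=\pi[\phi]$. Hence, for $f>0$ on $\Omega_N$ and $h>0$ on $\Omega_{N-1}$, the same substitution gives
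\begin{equation}\label{vari}
\cF(f)\le\nu\Big[\sum_xc_x(\eta_x)\,\Phi\big(f(\eta),h(\eta-x)\big)\Big],
\end{equation}
with equality for $h=\hat f$, where $\hat f(\zeta):=\pi[f_\zeta]$. Here and below, terms containing $\eta-x$ are omitted when $\eta_x=0$.

\subsection{Proof of Proposition \ref{mono}}
Fix $0<\kappa<\delta$. Let $f$ minimize the continuous functional $J=\cF-\kappa\,\ent_\nu$ on the compact set $\{f\ge0:\nu[f]=1\}$. It suffices to show that $f$ is constant. Then $J\ge0$ by homogeneity, and we let $\kappa\uparrow\delta$. By \eqref{palm},
\[
\cF(f)=\nu\Big[\sum_zc_z\,f\log f\Big]-\frac1{Z_N}\sum_\zeta\omega(\zeta)\,\hat f(\zeta)\log\hat f(\zeta).
\]

We first check that $f>0$. Otherwise, since $\Omega_N$ is connected by one--particle moves, there are $\eta$ and $x$ with $f(\eta)=0$, $\eta_x\ge1$ and $\hat f(\eta-x)>0$. Raising $f(\eta)$ to $\eps$ and renormalizing changes $J$ by
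\[
\nu(\eta)\Big(\sum_{z:\,\hat f(\eta-z)>0}c_z(\eta_z)-\kappa\Big)\eps\log\eps+O(\eps).
\]
Since $c_x(\eta_x)\ge\delta>\kappa$, this is negative for small $\eps$, which contradicts minimality.

We may therefore set $g=\log f$ and $\hat g=\log\hat f$. The Lagrange condition says that
\begin{equation}\label{EL}
\sum_zc_z(\eta_z)\,[g(\eta)-\hat g(\eta-z)]-\kappa\,g(\eta)
\quad\text{does not depend on }\eta.
\end{equation}
Choose $(\zeta,x,y)$ maximizing $\ell=g(\zeta+x)-g(\zeta+y)$, and suppose that $\ell>0$. Subtracting the values of \eqref{EL} at $\zeta+x$ and $\zeta+y$, we find
\begin{align*}
\kappa\ell={}&\sum_zc_z(\zeta_z)\,\big[\ell-\hat g(\zeta-z+x)+\hat g(\zeta-z+y)\big]\\
&+[c_x(\zeta_x+1)-c_x(\zeta_x)]\,[g(\zeta+x)-\hat g(\zeta)]\\
&+[c_y(\zeta_y+1)-c_y(\zeta_y)]\,[\hat g(\zeta)-g(\zeta+y)].
\end{align*}
By maximality, $f(\zeta-z+v+x)\le e^\ell f(\zeta-z+v+y)$ for every $v\in V$. Averaging over $v$ with weights $\pi_v$ shows that the first sum is non--negative. Maximality also implies that $f_\zeta$ is largest at $x$ and smallest at $y$, so that $g(\zeta+y)\le\hat g(\zeta)\le g(\zeta+x)$. The last two lines thus add up to at least $\delta\ell$, which contradicts $\kappa<\delta$. Hence $\ell=0$ and $f$ is constant. \qed

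\subsection{Proof of Proposition \ref{test}}
By homogeneity we may assume $\pi[\phi]=1$. Set $g=\log\phi$ and $Y(\eta)=\Delta^{-1}\sum_xg(x)c_x(\eta_x)$. Each $f_\zeta$ is a multiple of $\phi$, so $\ent_\pi(f_\zeta)=\pi[f_\zeta g]$. By \eqref{palm} and the entropy inequality,
\[
\Delta^{-1}\cF(f)=\nu[fY]\le\ent_\nu(f)+\nu[f]\log\nu[e^Y].
\]
It remains to prove that $\nu[e^Y]\le1$. For $t\in[0,1]$ let
\[
\Lambda_n(t)=\sum_{\eta\in\Omega_n}\omega(\eta)e^{tY(\eta)},\qquad w(t)=1-\pi[e^{tg}].
\]
The function $w$ is concave and $w(0)=w(1)=0$, so $w\ge0$. Put $a_x(\zeta)=[c_x(\zeta_x+1)-c_x(\zeta_x)]/\Delta\le1$. The map $a\mapsto ue^{tua}$ is non--decreasing for every real $u$. Hence \eqref{palm} gives, for $n\ge1$,
\[
\Lambda_n'(t)=\frac1\Delta\sum_{\zeta\in\Omega_{n-1}}\omega(\zeta)e^{tY(\zeta)}\sum_x\pi_x\,g(x)e^{tg(x)a_x(\zeta)}
\le-\frac1\Delta\,\Lambda_{n-1}(t)\,w'(t).
\]
Multiplying by $w^k$, $k\ge0$, and integrating by parts, we get
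\[
\int_0^1\Lambda_n'\,w^k\,dt\le\frac1{(k+1)\Delta}\int_0^1\Lambda_{n-1}'\,w^{k+1}\,dt .
\]
Start from $(n,k)=(N,0)$ and iterate $N$ times. Since $\Lambda_0'=0$, we obtain $\Lambda_N(1)\le\Lambda_N(0)=Z_N$, as required. \qed

\section{Proof of Theorem \ref{main}}

The lower bounds are now immediate. For $f$ as in Proposition \ref{test}, each $f_\zeta$ is a multiple of $\phi$. By \eqref{dir}, the quantities $\cF(f)$, $\cE(f,\log f)$, $\cE(\sqrt f,\sqrt f)$ are therefore one and the same multiple of $\ent_\pi(\phi)$, $\cE_P(\phi,\log\phi)$, $\cE_P(\sqrt\phi,\sqrt\phi)$. Using $\ent_\nu(f)\ge\cF(f)/\Delta$ and optimizing over $\phi$ proves \eqref{lower}.

For any $f>0$, \eqref{dir} also gives $\cF(f)\le\gamma_P\,\cE(f,\log f)$ and $\cF(f)\le s_P\,\cE(\sqrt f,\sqrt f)$. So \eqref{upper} will follow from
\begin{equation}\label{master}
\ent_\nu(f)\le C_B\,\delta^{-1}\cF(f).
\end{equation}
For $B=1$ this is Proposition \ref{mono}. In general, for $A\subset V$ write $\eta_A=(\eta_x)_{x\in A}$ and
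\[
T(A)=\nu\big[\ent_\nu(f\mid\eta_{A^c})\big],
\]
where $\ent_\nu(f\mid\cdot)$ is the entropy with respect to the conditional measure. Let $\sfA$ be a random set containing each vertex independently with probability $1/B$. We shall prove the two estimates
\begin{gather}
\bbE[T(\sfA)]\le\delta^{-1}\cF(f),\label{erase}\\
\ent_\nu(f)\le C_B\,\bbE[T(\sfA)],\label{block}
\end{gather}
which together give \eqref{master}.

\subsection{From increasing rates to random blocks}
We prove \eqref{erase}. Let $\eta$ have law $\nu$, and let $U=(U_x)$ be independent uniform variables on $[0,1]$, independent of $\eta$. Define
\[
\sfA=\{x:U_x\le1/B\}\ \subset\ \sfG=\{x:U_x\le1/b_x(\eta_x)\}.
\]
Let $\mathcal A$ be the $\sigma$--algebra generated by $(U,\eta_{\sfA^c})$, and $\mathcal G$ the one generated by $(\sfG,\eta_{\sfG^c})$. Vertices of $\sfA$ belong to $\sfG$ whatever their occupation, so $\mathcal G\subset\mathcal A$. By independence and Jensen's inequality,
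\begin{equation}\label{degrade}
\bbE[T(\sfA)]=\bbE[\ent(f\mid\mathcal A)]\le\bbE[\ent(f\mid\mathcal G)].
\end{equation}

The probability of observing $\eta$ together with $\sfG=G$ is
\[
\nu(\eta)\prod_{x\in G}\frac1{b_x(\eta_x)}\prod_{x\notin G}\Big(1-\frac1{b_x(\eta_x)}\Big),
\]
and $c_x(n)!\,b_x(n)=\tilde c_x(n)!\,b_x(0)$. Thus, given $\mathcal G$, the law of $\eta_\sfG$ is the zero--range measure on $\sfG$ with rates $\tilde c_x$, weights $\pi(\cdot\mid\sfG)$, and the remaining number of particles. We apply Proposition \ref{mono} to this measure, followed by \eqref{vari}, taking for $h$ the function $\hat f$ of the full system:
\[
\delta\,\ent(f\mid\mathcal G)\le
\bbE\Big[\sum_{x\in\sfG}\tilde c_x(\eta_x)\,\Phi\big(f(\eta),\hat f(\eta-x)\big)\,\Big|\,\mathcal G\Big].
\]
This holds trivially if $\sfG$ has at most one vertex or contains no particle. Given $\eta$, the vertex $x$ lies in $\sfG$ with probability $1/b_x(\eta_x)$, and
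\[
\tilde c_x(n)/b_x(n)=c_x(n)/b_x(n-1)\le c_x(n).
\]
Taking expectations, and using $\Phi\ge0$ and the case of equality in \eqref{vari}, we get $\delta\,\bbE[\ent(f\mid\mathcal G)]\le\cF(f)$. With \eqref{degrade}, this proves \eqref{erase}.

\subsection{The subadditivity estimate}
Let $\theta\in(0,1]$. We call a non--zero, finitely supported $p:\bbZ\to[0,\infty)$ \emph{$\theta$--log--concave} if
\begin{equation}\label{lc}
\theta\,p(k)\,p(k+i+j)\le p(k+i)\,p(k+j),\qquad k\in\bbZ,\ i,j\ge0.
\end{equation}
For $\theta=1$ this is ordinary log--concavity. The property is preserved by translation, reflection, and multiplication by $ae^{tk}$ with $a>0$. The key to \eqref{block} is the following inequality, of the type proved for the sphere in \cite{CLL}.

\begin{Pro}\label{sub}
Let $\mu_x$, $x\in V$, be $\theta$--log--concave. Let $\nu$ be the probability proportional to $\prod_x\mu_x(\eta_x)$ on $\{\sum_x\eta_x=N\}$, a set assumed to have positive weight. Then, for every $f\ge0$,
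\[
\sum_{x\in V}\ent_\nu\big(\nu[f\mid\eta_x]\big)\le Q\,\ent_\nu(f),\qquad Q=2^{17}\theta^{-5}.
\]
\end{Pro}

Let us first deduce \eqref{block}. The sequence $\pi_x^n/\tilde c_x(n)!$, $0\le n\le N$, is log--concave. By (H), the sequence $\mu_x(n)=\pi_x^n/c_x(n)!$, $0\le n\le N$, is then $B^{-2}$--log--concave. So Proposition \ref{sub} applies to every conditional measure $\nu(\cdot\mid\eta_{A^c})$, with $Q=2^{17}B^{10}$. By the chain rule for entropy, it gives
\[
\sum_{x\in A}\big[T(A)-T(A\setminus\{x\})\big]\le Q\,T(A),
\]
and each summand is non--negative. We now use a standard recursion, cf.\ \cite{LY,CLV}. If $T_k$ is the average of $T(A)$ over $|A|=k$, then
\[
(1-Q/k)\,T_k\le T_{k-1}\le T_k,\qquad T_L=\ent_\nu(f).
\]
Suppose $L\ge4QB$, and let $k_0=\lceil L/(2B)\rceil\ge2Q$. Since $1-u\ge e^{-2u}$ on $[0,\frac12]$,
\[
T_{k_0}\ge\exp\Big(-2Q\sum_{k_0<k\le L}\frac1k\Big)T_L\ge(2B)^{-2Q}\,T_L .
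\]
By Chebyshev's inequality, $|\sfA|\ge k_0$ with probability at least $1-4B/L\ge\frac12$. Hence $\bbE[T(\sfA)]\ge\frac12(2B)^{-2Q}T_L$. If instead $L<4QB$, the event $\sfA=V$ alone gives $\bbE[T(\sfA)]\ge B^{-4QB}T_L$. Thus \eqref{block} holds with $C_B=(2B)^{4QB}$.

The rest of this section proves Proposition \ref{sub}.

\subsection{Almost log--concave sequences}
The next lemma takes the place of local limit theorems. Its point is that $\theta$ does not deteriorate under convolution. For $\theta=1$ the proof reduces to the classical Cauchy--Binet argument \cite{K}.

\begin{Le}\label{conv}
If $p$ and $q$ are $\theta$--log--concave, then so is $r=p*q$.
\end{Le}

\begin{proof}
If $a,a',b,b'\ge0$ satisfy $a\ge\theta a'$ and $b\ge\theta b'$, then
\begin{equation}\label{four}
ab+a'b'\ge\theta\,(ab'+a'b).
\end{equation}
Indeed, if $a\ge a'$ and $b\ge b'$, this follows from $(a-a')(b-b')\ge0$. If $a<a'$, add the inequalities $ab\ge\theta a'b$ and $a'b'\ge ab'$. The case $b<b'$ is symmetric.

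We have to show that $r(u-v)r(u'-v')\ge\theta\,r(u-v')r(u'-v)$ for $u\le u'$ and $v\le v'$. The two products are, respectively,
\begin{gather*}
\sum_{i,j}p(u-i)p(u'-j)\,q(i-v)q(j-v'),\\
\sum_{i,j}p(u-i)p(u'-j)\,q(i-v')q(j-v).
\end{gather*}
The terms with $i=j$ agree. For $i<j$, combine the terms $(i,j)$ and $(j,i)$ and apply \eqref{four} with
\begin{align*}
a&=p(u-i)p(u'-j),& a'&=p(u-j)p(u'-i),\\
b&=q(i-v)q(j-v'),& b'&=q(i-v')q(j-v).
\end{align*}
The required bounds $a\ge\theta a'$ and $b\ge\theta b'$ are instances of \eqref{lc}.
\end{proof}

\begin{Le}\label{shape}
Let $p,q$ be $\theta$--log--concave probability vectors.
\begin{enumerate}
\item[(a)] If $i\le j\le l$, then $p(j)\ge\theta\min\{p(i),p(l)\}$.
\item[(b)] If $p(N)>0$, there is a real $t$ with $e^{tN}p(N)\ge\theta\max_ke^{tk}p(k)$.
\item[(c)] $\min\{\max p,\max q\}\le18\,\theta^{-1}\max(p*q)$.
\end{enumerate}
\end{Le}

\begin{proof}
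(a) We may assume $p(i)p(l)>0$, and then $p>0$ on $[i,l]$ by \eqref{lc}. It suffices to treat a minimizer $j$ of $p$ on $[i,l]$. By reflection assume $j-i\le l-j$. Then $p(j)^2\ge\theta p(i)p(2j-i)\ge\theta p(i)p(j)$.

(b) Let $-t$ be the slope of a supporting line at $N$ of the least concave majorant of $\log p$. Then $e^{tk}p(k)$ attains its maximum at points $i\le N\le l$, possibly equal. Apply (a) to this tilted sequence.

(c) Translate so that $p(0)=\max p$. Summing $\theta p(0)p(i+j)\le p(i)p(j)$ over $i\ge1$, $j\ge0$ gives $\theta p(0)\sum_{n\ge1}np(n)\le\sum_{i\ge1}p(i)$. Adding the reflected estimate, we get $\sum_n|n|p(n)\le1/(\theta\max p)$. Do the same for $q$, and put $a=\theta\min\{\max p,\max q\}\le1$. By Markov's inequality, $p*q$ gives mass at least $\frac12$ to $[-4/a,4/a]$. This interval contains at most $9/a$ integers.
\end{proof}

\subsection{Comparison with independent variables}
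Multiplying every $\mu_x(n)$ by the same factor $e^{tn}$ does not change $\nu$. By Lemmas \ref{conv} and \ref{shape}(b), we may thus assume that the $\mu_x$ are probability vectors and that
\[
p_V(N)\ge\theta\max p_V.
\]
Here $p_A$ is the convolution of the $\mu_x$, $x\in A$, and $p_\emptyset$ is the unit mass at $0$. Let $\mu=\otimes_x\mu_x$. Subscripts on $\mu$ and $\nu$ denote marginals.

Let $j\ge1$ be the smallest index with $\max p_{[1,j]}\le18\,\theta^{-1}\max p_V$. The same bound holds for $\max p_{[j,L]}$: this is trivial if $j=1$, and otherwise it follows from Lemma \ref{shape}(c) and the minimality of $j$. From now on $A$ denotes either of the two sets $[1,j-1]$ and $[j+1,L]$. Then
\begin{equation}\label{dom}
\nu_A(\eta_A)=\mu_A(\eta_A)\,\frac{p_{A^c}(N-\sum_{x\in A}\eta_x)}{p_V(N)}\le\Gamma\,\mu_A(\eta_A),\qquad\Gamma:=18\,\theta^{-2}.
\end{equation}
A reverse bound fails in the tails, even for one vertex. We therefore separate the tails from the bulk.

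\begin{Le}\label{tails}
There are non--empty finite intervals $I_x\subset\bbZ$, $x\in A$, such that
\begin{equation}\label{bulk}
\mu_x\le\frac{8\Gamma}{\theta}\,\nu_x\ \text{ on } I_x,\qquad\sum_{x\in A}\nu_x(I_x^c)\le\frac12.
\end{equation}
Moreover, let $S\subset A$. If $n_x>\max I_x$ for all $x\in S$, or if $n_x<\min I_x$ for all $x\in S$, then
\begin{equation}\label{neg}
\nu_S(n_S)\le\prod_{x\in S}\frac2\theta\,\nu_x(n_x).
\end{equation}
\end{Le}

\begin{proof}
We have $\nu_x=r_x\mu_x$, where $r_x(n)=p_{V\setminus\{x\}}(N-n)/p_V(N)$ is $\theta$--log--concave and $\mu_x[r_x]=1$. Let $X$ be the number of $x\in A$ with $r_x(\eta_x)\le\frac12$, and let $\Lambda=\mu[X]$. Then $\nu[X]\le\Lambda/2$ and $\var_\mu(X)\le\Lambda$. By Schwarz's inequality and \eqref{dom},
\[
\Lambda/2\le\nu[\Lambda-X]\le\sqrt{\Gamma\Lambda},
\]
so $\Lambda\le4\Gamma$. Let $I_x$ be the smallest interval containing $\{r_x\ge1/(8\Gamma)\}$. Lemma \ref{shape}(a) gives $r_x\ge\theta/(8\Gamma)$ on $I_x$. Outside $I_x$ we have $r_x<1/(8\Gamma)\le\frac12$, whence $\sum_x\nu_x(I_x^c)\le\Lambda/(8\Gamma)\le\frac12$. This proves \eqref{bulk}.

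By reflection it suffices to prove \eqref{neg} for the right tails. Write $S=R\cup\{x\}$ with $x\notin R$. If $k_S\le n_S$ coordinatewise, then \eqref{lc} for $p_{S^c}$ gives
\[
\theta\,\nu_S(n_R,n_x)\,\nu_S(k_R,k_x)\le\nu_S(n_R,k_x)\,\nu_S(k_R,n_x),
\]
because the factors $\mu_y$, $y\in S$, are the same on both sides. Sum over all $k_S\le n_S$. By \eqref{bulk}, $\nu(\eta_S\le n_S)\ge\frac12$, and hence $\frac\theta2\,\nu_S(n_S)\le\nu_R(n_R)\,\nu_x(n_x)$. Induction on $|S|$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{sub}}
Assume $\nu[f]=1$. Let $f_x(n)=\nu[f\mid\eta_x=n]$, with $f_x(n)=1$ if $\nu_x(n)=0$, and set $u_x=\log\frac{1+f_x}2$. Since $\log f_x\le2u_x\le f_x-1$,
\begin{equation}\label{entD}
\ent_\nu(f_x)=\nu_x[f_x\log f_x-f_x+1]\le2\,\nu_x[(f_x-1)u_x].
\end{equation}
Let $\Psi(u)=e^{|u|}-1-|u|$. Its power series shows that $\Psi(tu)\le t^2\Psi(u)$ for $|t|\le1$, and that $\Psi(u)\le\frac12|u|(e^{|u|}-1)$. As $e^{|u_x|}-1\le|f_x-1|$, we get $\Psi(u_x)\le\frac12(f_x-1)u_x$.

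Let $J_x$ be either $I_x$, or the half--line to its right, or the half--line to its left, with the same choice for all $x\in A$. Define
\begin{gather*}
g_x=u_x\mathbf 1_{J_x},\qquad Y=\sum_{x\in A}g_x(\eta_x),\\
D=\nu[(f-1)Y]=\sum_{x\in A}\nu_x[(f_x-1)g_x].
\end{gather*}
The preceding bounds imply
\begin{equation}\label{psi}
\sum_{x\in A}\nu_x[\Psi(tg_x)]\le\tfrac12\,t^2D,\qquad|t|\le1.
\end{equation}
We claim that, with $M=8\Gamma^2/\theta=2592\,\theta^{-5}$,
\begin{equation}\label{laplace}
\log\nu\big[e^{t(Y-\nu[Y])}\big]\le Mt^2D,\qquad0\le t\le\tfrac12.
\end{equation}

This claim is enough. The entropy inequality gives $tD\le\ent_\nu(f)+Mt^2D$, and the choice $t=1/(2M)$ gives $D\le4M\ent_\nu(f)$. Sum over the two choices of $A$ and the three choices of $J_x$, and use \eqref{entD}. For the remaining vertex $j$, use $\ent_\nu(f_j)\le\ent_\nu(f)$. The proposition follows, since $48M+1\le2^{17}\theta^{-5}$.

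\smallskip\noindent
{\bf Case $J_x=I_x$.} As in \cite{LPY,CP}, we pass to the product measure after removing the linear term of the exponential. Put $X=t(Y-\mu[Y])$ and $\sigma=\sum_{x\in A}\mu_x[\Psi(tg_x)]$. By \eqref{bulk} and \eqref{psi}, $\sigma\le4\Gamma t^2D/\theta$. Independence and $\log a\le a-1$ give $\mu[e^{\pm X}]\le e^\sigma$. The left side of \eqref{laplace} equals $\log\nu[e^X]-\nu[X]$. If $\sigma\le1$, then by \eqref{dom} it is at most
\[
\nu[e^X-1-X]\le\Gamma\,\mu[e^X-1-X]\le\Gamma(e^\sigma-1)\le2\Gamma\sigma.
\]
If $\sigma>1$, then by Jensen's inequality and \eqref{dom} it is at most
\[
\log\nu[e^X]+\log\nu[e^{-X}]\le2(\log\Gamma+\sigma)\le2\Gamma\sigma.
\]
In both cases \eqref{laplace} follows.

\smallskip\noindent
{\bf Case of the half--lines.} Put $\psi_x=e^{tg_x}-1$, $a=\sum_x\nu_x[\psi_x]$ and $w=\frac2\theta\sum_x\nu_x[|\psi_x|]$, where $x$ ranges over $A$. Note that $|a|\le w$. Expanding $e^{tY}=\prod_x(1+\psi_x)$ and applying \eqref{neg} to the terms of degree at least two, we obtain
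\[
\nu[e^{tY}]\le1+a+\Psi(w).
\]
Hence $\log\nu[e^{tY}]-a\le2w^2$. Indeed, the left side is at most $\Psi(w)\le w^2$ if $w\le1$, and it is always at most $w-a\le2w$. By Schwarz's inequality, \eqref{bulk}, the bound $(e^u-1)^2\le\Psi(2u)$ and \eqref{psi},
\[
\Big(\sum_x\nu_x[|\psi_x|]\Big)^2\le\Big(\sum_x\nu_x(J_x)\Big)\sum_x\nu_x[\Psi(2tg_x)]\le t^2D.
\]
Finally, $a-t\nu[Y]\le\frac12t^2D$ by \eqref{psi}. The left side of \eqref{laplace} is therefore at most $(8\theta^{-2}+\frac12)t^2D\le Mt^2D$.

This proves Proposition \ref{sub}, and with it Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{char}}

Theorem \ref{main} gives (iv)$\Rightarrow$(i). Taking $f=1+\eps u$ and letting $\eps\to0$ shows that $\var_\nu(u)\le2\gamma(2,N)\cE(u,u)$, so (i)$\Rightarrow$(ii). The next two subsections prove that (G) implies (H), and that (ii) implies (G).

\subsection{From the growth condition to increasing rates}
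Assume (G). Taking $n=0$ gives $c(m)\ge\delta m$. For $1\le k\le n$ we have $c(k)\le c(n)+K\sqrt{c(k)}$, and hence
\begin{equation}\label{back}
\sqrt{c(k)}\le\sqrt{c(n)}+K\le R\sqrt{c(n)},\qquad R:=1+K/\sqrt\delta.
\end{equation}
For $n\ge1$ consider the affine function
\[
\lambda_n(k)=c(n)+\tfrac\delta2(k-n)\ge\tfrac12c(n),\qquad k\ge0.
\]
By (G) and \eqref{back},
\begin{align*}
\lambda_n(k)-c(k)&\le K\sqrt{c(n)}-\tfrac\delta2(k-n),&&k>n,\\
c(k)-\lambda_n(k)&\le KR\sqrt{c(n)}-\tfrac\delta2(n-k),&&1\le k<n.
\end{align*}
Also $c(k)\ge c(n)/R^2$ for $k>n$. Using $\log_+(a/b)\le(a-b)_+/b$ and $\sum_{i\ge1}(u-\delta i/2)_+\le u^2/\delta$, we find, with $\beta=2K^2R^2/\delta$,
\begin{equation}\label{beta}
\sum_{k>n}\log_+\frac{\lambda_n(k)}{c(k)}\le\beta,\qquad
\sum_{1\le k\le n}\log_+\frac{c(k)}{\lambda_n(k)}\le\beta.
\end{equation}

Let $W(k)=\log c(k)!$. Define $W_n$ on $\bbN$ by $W_n(n)=W(n)$ and $W_n(k)-W_n(k-1)=\log\lambda_n(k)$. Then $W_n\le W+\beta$ by \eqref{beta}, and $W_1(0)=W(0)$. The envelope $\widetilde W=\sup_{n\ge1}W_n$ thus satisfies $W\le\widetilde W\le W+\beta$. We take $b=e^{\widetilde W-W}$, so that $1\le b\le e^\beta$ and $\tilde c(k)=e^{\widetilde W(k)-\widetilde W(k-1)}$ for $k\ge1$.

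Given $k\ge0$ and $\eps>0$, choose $n$ with $W_n(k)\ge\widetilde W(k)-\eps$. Then $\tilde c(k)\le e^\eps\lambda_n(k)$ and
\[
\tilde c(k+1)\ge e^{-\eps}\lambda_n(k+1)\ge e^{-2\eps}\,\tilde c(k)+e^{-\eps}\delta/2.
\]
Letting $\eps\to0$ proves (H), with constants $\delta/2$ and $e^\beta$.

\subsection{The two--vertex estimate}
Assume that $c(n+1)-c(n)\ge-C$ for all $n$, with $C\ge0$, and that the spectral gap for $L=2$ is at least $\lambda>0$ for all $N$. We first show, by a test function of Hardy type, that local averages of $\log c$ must grow.

\begin{Le}\label{hardy}
Let $r\ge1$, $d=2r+1$ and $\ell(z)=r^{-2}\sum_{i,j=1}^r\log c(z+i+j)$. For every $z\ge d$,
\[
\ell(z)-\ell(z-d)\ge\frac1r\,\log\frac{\lambda r^2}{\max_{z<k\le z+r}c(k)}.
\]
\end{Le}

\begin{proof}
Take $N=2z$. The variable $y=\eta_1-z$ has a symmetric law $w$. Let
\[
u(y)=\sum_{1\le j\le y\wedge r}\frac1{w(j)\,c(z+j)},
\]
so that $\cE(u,u)=\frac12u(r)$. Since $u$ vanishes with probability at least $\frac12$,
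\[
\var_\nu(u)\ge\tfrac12\,\nu[u^2]\ge\tfrac12\,u(r)^2\sum_{j=1}^rw(j+r).
\]
Hence $\lambda\,u(r)\sum_{j=1}^rw(j+r)\le1$. Applying the arithmetic--geometric mean inequality to both sums gives
\[
\frac1r\sum_{j=1}^r\log\frac{w(j)}{w(j+r)}\ge\log\frac{\lambda r^2}{\max_{z<k\le z+r}c(k)}.
\]
Since $w(j)/w(j+r)=\prod_{i=1}^rc(z+i+j)/c(z+1-i-j)$, the left side equals $r\,[\ell(z)-\ell(z-d)]$.
\end{proof}

The lemma shows that $c$ is unbounded. Otherwise, for $r$ large and fixed, it would give $\ell(jd)\to\infty$ as $j\to\infty$, which is impossible for bounded $c$. Next we claim that there are $\alpha_0\ge1$ and $K_0<\infty$ such that, whenever $c(n)\ge\alpha_0$, some $n'$ satisfies
\begin{equation}\label{step}
n<n'\le n+K_0\sqrt{c(n)},\qquad c(n')\ge c(n)+\sqrt{c(n)}.
\end{equation}

Put $a=2\sqrt{2e/\lambda}+3$, fix an integer $J>2a(1+2Ca)$, and set
\[
K_0=(J+1)a,\qquad\alpha_0=4(1+CK_0)^2.
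\]
Given $\alpha=c(n)\ge\alpha_0$, let $r=\lceil\sqrt{2e\alpha/\lambda}\,\rceil$, so that $d\le a\sqrt\alpha$, and let $n'=n+(J+1)d$. Suppose that $c(n')<\alpha+\sqrt\alpha$. The lower bound on the increments then gives $c\le2\alpha$ on $[n,n']$. Lemma \ref{hardy}, applied at $z=n+d,\dots,n+Jd$, yields
\[
\frac{J}{a\sqrt\alpha}\le\frac Jr\le\ell(n+Jd)-\ell(n)
\le\log\frac{\alpha+\sqrt\alpha+Cd}{\alpha-Cd}\le\frac{2(1+2Ca)}{\sqrt\alpha},
\]
where we used $Cd\le\alpha/2$. This contradicts the choice of $J$, and \eqref{step} is proved.

Now let $c(n)\ge\alpha_0$ and $m\ge n$. Iterate \eqref{step} starting from $n$, and let $k$ be the last iterate not exceeding $m$. Then $D:=c(k)-c(n)\ge(k-n)/K_0$ and $m-k\le K_0\sqrt{c(k)}$. With $K_1=CK_0+\frac12$ we obtain
\[
c(m)-c(n)-\frac{m-n}{2K_0}\ge\frac D2-K_1\big(\sqrt{c(n)}+\sqrt D\big)
\ge-K_1\sqrt{c(n)}-\frac{K_1^2}2 .
\]
Since $\alpha_0\ge1$, this is (G) for all $n$ with $c(n)\ge\alpha_0$. There is at least one such $n$, so $\liminf_mc(m)/m>0$, and only finitely many values of $n$ remain. We include $n=0$ by decreasing $\delta$, and the others by increasing $K$. The proof of Theorem \ref{char} is complete. \qed

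\subsection{Condition (H.1) alone is not sufficient}\label{counter}
Let $a_0=2$ and $a_{j+1}=a_j^3+1$, and define
\[
c(3j+1)=a_j^3,\qquad c(3j+2)=c(3j+3)=a_j,\qquad j\ge0.
\]
Then (H.1) holds with $n_0=3$ and $\delta_0=1$. On the complete graph with $L=2$ and $N=6j+3$, let $u$ be the indicator of $\{\eta_1\ge3j+2\}$. By symmetry $\var_\nu(u)=\frac14$. Moreover,
\[
\nu(\eta_1=3j+2)=a_j^{-2}\,\nu(\eta_1=3j+3)\le\tfrac12a_j^{-2},
\]
so $\cE(u,u)=\frac12a_j\,\nu(\eta_1=3j+2)\le1/(4a_j)$. The spectral gap is therefore at most $1/a_j$, and $\gamma(2,6j+3)\ge a_j/2\to\infty$.

\end{document}
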